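\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BA}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\newcommand{\Finst}{\mathcal F^{\mathrm{inst}}}
\newcommand{\gdual}{\check{\mathfrak g}_{\mathrm{aff}}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sym}{Sym}
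\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[Instanton counting without Whittaker vectors]
{Instanton counting without Whittaker vectors: from the boundary divisor
to the Seiberg--Witten prepotential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a simple, simply connected complex group
$G$, and let $\cZ_P$ be the generating function of the equivariant volumes of
the corresponding parabolic Uhlenbeck spaces. A theorem of Braverman and
Etingof says that the leading term of $\ln\cZ_P$ is independent of $P$ and
equals the instanton part of the Seiberg--Witten prepotential of the Toda
system of the dual affine algebra $\gdual$. The case $P=G$ is Nekrasov's
conjecture. Their proof rests on an action of $\gdual$ on the intersection
cohomology of Uhlenbeck spaces.

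We prove the theorem without this action, without intersection cohomology and
without quantum integrability. The Toda equation for a Borel subgroup comes
from one linear relation between boundary divisors. Independence of $P$ comes
from localization on a space in which instantons move over a complete curve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The partition function}
Nekrasov's conjecture expresses the asymptotics of the equivariant volumes of
instanton moduli spaces through the periods of a classical integrable system.
Braverman and Etingof \cite{BE} obtained it for all gauge groups from a theorem
on bundles with parabolic structure. Our aim is to derive their theorem
directly from the geometry of the moduli spaces.

Fix a simply connected complex algebraic group $G$ with simple Lie algebra
$\fg$ of rank $r$, a Borel subgroup $B$ and a maximal torus $T\subset B$.
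Normalize the invariant form on $\ft$ so that short coroots have square length
$2$. Let $\kappa$ be the characteristic class of $G$-bundles attached to the
polynomial $\frac12(a,a)$, $a\in\ft$. For $SL(n)$ it is $-c_2$.

Let $C$ and $X$ be projective lines with coordinates $z$ and $t$. A
\emph{framed bundle} is a $G$-bundle on $C\times X$ trivialized along
$(\infty\times X)\cup(C\times\infty)$, and its \emph{instanton number} is
$d=-\int_{C\times X}\kappa$. Bundles on $\PP^2$ trivialized along a line give
the same moduli spaces $\Bun_G^d$. The Uhlenbeck space $\cU_G^d$ of \cite{BFG}
contains $\Bun_G^d$ as a dense open subset. The torus
$L=T\times\CC_1^*\times\CC_2^*$ acts on it by changing the framing and rotating
$C$ and $X$. Write $(a,\eps_1,\eps_2)$ for a point of $\operatorname{Lie}L$,
with $\eps_1,\eps_2$ the tangent weights of $C$ and $X$ at $0$. There is a
single fixed point, so localization defines
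$$
J_G^d=\int_{\cU_G^d}1\in\CC(a,\eps_1,\eps_2),\qquad
\cZ_G=\sum_{d\ge0}J_G^d\,Q^d .
$$

\subsection{Parabolic version}\label{parabolic}
We call the weights of $\fg/\fb$ positive roots. Let $\Lambda$ be the coroot
lattice, $\alpha_1,\dots,\alpha_r$ the simple coroots, and $\theta$ the coroot
of the highest root. In $\Lambda\oplus\ZZ\delta$ put $\alpha_0=\delta-\theta$.
Then $\alpha_0,\dots,\alpha_r$ are the simple roots of $\gdual$, the Langlands
dual of the affinization of $\fg$.

For a parabolic subgroup $P\supset B$, consider framed bundles with a reduction
to $P$ along $C\times0$ which agrees with the framing at $(\infty,0)$. The
degree $\ba$ of the reduction and the instanton number $d$ form an element
$\alpha=\ba+d\delta$ of the quotient of $\Lambda\oplus\ZZ\delta$ by the coroots
of the Levi subgroup. The components $\Bun_P^\alpha$ of the moduli space are
indexed by the free monoid $\Lambda_P^+$ generated by the non-zero images of the
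$\alpha_i$. Each has an Uhlenbeck closure $\cU_P^\alpha$ with one $L$-fixed
point \cite{BFG,Br}. Put
$$
J_P^\alpha=\int_{\cU_P^\alpha}1,\qquad
\cZ_P=\sum_{\alpha\in\Lambda_P^+}J_P^\alpha\,q^\alpha,\qquad Q=q^\delta ,
$$
and $J_P^\alpha=0$ for $\alpha\notin\Lambda_P^+$. This is the series
$\cZ_{G,P}^{\mathrm{aff}}$ of \cite{Br,BE}; restricting the equivariance from
the Levi subgroup to $T$ loses nothing. Limits and regularity of series are
always understood coefficient by coefficient. We shall prove the following
result, which is \cite[Theorem 1.4]{BE}.

\begin{Thm}\label{main}
\begin{enumerate}
\item For every parabolic subgroup $P$ the limit
$$
\lim_{\eps_1\to0}\ \lim_{\eps_2\to0}\ \eps_1\eps_2\ln\cZ_P
$$
exists. It belongs to $\CC(a)[[Q]]$ and is independent of $P$.
\item This limit is the instanton part $\Finst(a,Q)$ of the Seiberg--Witten
prepotential of the Toda system of $\gdual$ (see Definition \ref{prep} and
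Proposition \ref{periods}).
\end{enumerate}
\end{Thm}

\begin{Cor}\label{nekrasov}
The series $\eps_1\eps_2\ln\cZ_G$ is regular at $\eps_1=\eps_2=0$, and its
value there is $\Finst$.
\end{Cor}

The corollary is Nekrasov's conjecture \cite{Ne}. For $SL(n)$ it was proved by
Nakajima and Yoshioka \cite{NY} and by Nekrasov and Okounkov \cite{NO}, and the
classical groups were treated in \cite{NS}. Those arguments use the ADHM
description of the moduli spaces. The proof for all $G$ in \cite{BE} starts
from Braverman's identification of $\cZ_B$ with a Whittaker matrix coefficient
\cite{Br}. That result requires an action of $\gdual$ on the intersection
cohomology of the spaces $\cU_B^\alpha$, and this cohomology is computed in
\cite{BFG} by means of crystals. For simply laced $G$, the description of
$\cZ_G$ by $W$-algebras in \cite{BFN} also goes through intersection cohomology.

We deduce Theorem \ref{main} from two statements that involve no limit.

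\begin{Thm}\label{exact}
\begin{enumerate}
\item The series $\cZ_B$ is annihilated by the non-stationary Toda operator
\eqref{operator}.
\item For every $P$, the product
$\cZ_P(a,\eps_1,\eps_2)\,\cZ_G(a,\eps_1,-\eps_2)$ has no pole along $\eps_2=0$.
\end{enumerate}
\end{Thm}

Up to normalization, part (1) is \cite[Corollary 3.7]{Br}. The main
simplification in this paper is its direct proof.

\subsection{Plan of the proof}
In Section \ref{toda} a single recursion gives the asymptotics of the solution
of the Toda equation, and the Hamilton--Jacobi equation relates them to periods.
In Section \ref{boundary} we find a linear form in $a,\eps_1,\eps_2$ which
vanishes in the equivariant cohomology of $\Bun_B^\alpha$. On $\cU_B^\alpha$ it
is therefore a combination of boundary divisors, and the integral of this
relation is the Toda equation. In Section \ref{proof} we write each coefficient
of the product in Theorem \ref{exact}(2) as the integral over one variety. The
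$\CC_1^*$-fixed locus of this variety is projective, which excludes a pole along
$\eps_2=0$.

From \cite{BE,Br} we need only the definitions. The facts about Uhlenbeck
spaces that we use concern their construction, stratification and
factorization, and are listed in \S\ref{facts}.

\subsection{Sources of the ideas}
The passage from a Borel subgroup to other parabolics, the WKB substitution and
the choice of cycles all follow \cite{BE}. The closest precedent for
Section \ref{boundary} is the work of Braverman and Finkelberg \cite{BF}. They
use the equation of the boundary, introduced in \cite[\S11]{BFG}, together with
results on singularities, to prove a $K$-theoretic recursion for simply laced
finite types and affine type $A$. In finite type, the multiplicities $c_i$ found
below are the orders of vanishing of this equation \cite{BDF}. The appearance of
the Toda Hamiltonian as a deformed quadratic relation in cohomology goes back to
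Givental and Kim \cite{GK}. Controlling poles by localization on a partly
compactified surface is an idea from \cite{NY}; see also \cite{GNY}. The
Beilinson--Drinfeld Grassmannian was applied to Uhlenbeck spaces in
\cite{FGK,BFG}.

\section{The Toda operator and the prepotential}\label{toda}

\subsection{The setup}
For $\alpha=\ba+d\delta=\sum n_i\alpha_i\in\Lambda_B^+$ put $|\alpha|=\sum n_i$
and write
$$
q^\alpha=q_0^{n_0}\cdots q_r^{n_r}=Q^de^{(\ba,x)},\qquad x\in\ft .
$$
The gradient $\nabla$ and the Laplacian $\Delta$ in $x$, as well as
$Q\partial_Q$, then act on power series in $q=(q_0,\dots,q_r)$. Put
$c_i=\frac12(\ba_i,\ba_i)$. The Toda potential of $\gdual$ is
$U=\sum_{i=0}^rc_iq_i$, and the non-stationary Toda operator is
\begin{equation}\label{operator}
\cL=\tfrac12\eps_1^2\Delta+\eps_1(a,\nabla)+\eps_1\eps_2\,Q\partial_Q-U .
\end{equation}
Define a linear form on $\operatorname{Lie}L$ by
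$$
w(\alpha)=(a,\ba)+\tfrac12(\ba,\ba)\,\eps_1+d\,\eps_2 .
$$
For $\Psi=\sum\Psi_\alpha q^\alpha$, the equation $\cL\Psi=0$ reads
\begin{equation}\label{recursion}
\eps_1w(\alpha)\,\Psi_\alpha=\sum_{i:\,n_i>0}c_i\,\Psi_{\alpha-\alpha_i}.
\end{equation}
Since $w(\alpha)\ne0$ for $\alpha\ne0$, there is exactly one solution with
$\Psi_0=1$. From now on $\Psi$ denotes this solution. Let $R$ be the
localization of $\CC(a)[\eps_1,\eps_2]$ at the ideal $(\eps_1,\eps_2)$.

\begin{Prop}\label{wkb}
One has $\eps_1\eps_2\ln\Psi=\Phi+\eps_2\phi$, where $\Phi\in QR[[Q]]$, and
$\phi\in R[[q]]$ contains only monomials $q^\alpha$ with $\ba\ne0$.
\end{Prop}

\begin{proof}
The series $S=\eps_1\ln\Psi$ satisfies
\begin{equation}\label{riccati}
\tfrac12\eps_1\Delta S+(a,\nabla S)+\eps_2Q\partial_QS
=U-\tfrac12(\nabla S,\nabla S).
\end{equation}
In terms of coefficients,
$$
w(\alpha)S_\alpha=U_\alpha-\tfrac12\sum_{\beta+\gamma=\alpha}
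(\bar\beta,\bar\gamma)\,S_\beta S_\gamma .
$$
Only those $S_\beta$ with $\bar\beta\ne0$ and $|\beta|<|\alpha|$ contribute to
the right side. If $\ba\ne0$, then $w(\alpha)$ is a unit of $R$, so
$S_\alpha\in R$ by induction. Hence the right side always lies in $R$. As
$w(d\delta)=d\eps_2$, we also get $\eps_2S_{d\delta}\in R$.
\end{proof}

\begin{Def}\label{prep}
The \emph{instanton part of the prepotential} is
$\Finst=\Phi|_{\eps_1=\eps_2=0}\in Q\,\CC(a)[[Q]]$.
\end{Def}

This is the definition of \cite[Definition 2.6 and \S3.4]{BE}, up to constant
factors in $\eps_2$ and in the $q_i$. Such factors only rescale $\Finst$ and
$Q$. They have to be fixed for Theorem \ref{main}(2) to be an exact equality,
and \eqref{operator} fixes them.

\subsection{Computation via periods}
The classical Toda Hamiltonian is $H(p,q)=\frac12(p,p)-U$. Here $p\in\ft$ is the
momentum conjugate to $x$, and $Q$ is a parameter. It belongs to a Poisson
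commuting family $H_1=H,H_2,\dots,H_r$ of polynomials in $p$ and $q$ whose
restrictions to $q=0$ are algebraically independent \cite{AvM,RS}. We need this
fact only to define the periods, and any such family will do.

Choose $p_0\in\ft$ at which the differentials of the $H_k(p,0)$ are independent.
For small $q$ and for $u$ near $(H_k(p_0,0))_k$, the equations $H_k(p,q)=u_k$
have a unique holomorphic solution $p(u,q)$ near $p_0$. Given a small $Q\ne0$,
choose $x_0$ at which all $q_i$ are small. For $\lambda\in\ft$ with
$(\lambda,\Lambda)\subset\ZZ$, the path $x_0+2\pi\sqrt{-1}\,s\lambda$,
$0\le s\le1$, is a loop in the variables $q$. Lifting it by $p(u,q)$ gives a
cycle $A_\lambda$ in the level set of the $H_k$.

The form $(p,dx)$ is closed on this Lagrangian level set. We may therefore
average its period over all imaginary shifts of $x_0$, which kills every
monomial $q^\alpha$ with $\ba\ne0$. Thus
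$$
\frac1{2\pi\sqrt{-1}}\oint_{A_\lambda}(p,dx)=(\mathsf a(u,Q),\lambda),
$$
where $\mathsf a(u,Q)$ is the $x$-independent part of the expansion of $p(u,q)$
in $q$. The map $\mathsf a(u,0)=p(u,0)$ is locally invertible, so the equation
$\mathsf a(u,Q)=a$ defines a holomorphic function $u(a,Q)$.

\begin{Prop}\label{periods}
One has $Q\partial_Q\Finst=\frac12(a,a)-u_1(a,Q)$.
\end{Prop}

This is the renormalization group equation, or Matone relation \cite{Ma}. It
determines $\Finst$ from the periods, as in \cite[\S3.3]{BE}.

\begin{proof}
It is enough to treat $a$ near $p_0$ and outside the countably many hyperplanes
$(a,\ba)=0$, $\ba\ne0$. At such a point we can evaluate $\Finst$ and
$\varphi=\phi|_{\eps_1=\eps_2=0}$. Put $\xi=a+\nabla\varphi$. Substituting
$S=\Phi/\eps_2+\phi$ in \eqref{riccati} and setting $\eps_1=\eps_2=0$ gives
\begin{equation}\label{hj}
H(\xi,q)=\tfrac12(a,a)-Q\partial_Q\Finst .
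\end{equation}
Let $v_k=H_k(\xi,q)$. By \eqref{hj} we have $\nabla v_1=0$. The Hessian of
$\varphi$ is symmetric, so the chain rule turns $\{H,H_k\}=0$ into
$$
(\xi,\nabla v_k)=(\partial_pH_k,\nabla v_1)=0 .
$$
Suppose that $v_k$ contains a monomial $q^\alpha$ with $\ba\ne0$, and take one
with $|\alpha|$ minimal. Its coefficient in $(\xi,\nabla v_k)$ is $(a,\ba)$
times its coefficient in $v_k$, a contradiction. Hence $v=(v_1,\dots,v_r)$ is a
series in $Q$ alone.

Uniqueness in the formal implicit function theorem gives $\xi=p(v,q)$. Taking
$x$-independent parts, we find $a=\mathsf a(v,Q)$, that is, $v=u(a,Q)$. The
proposition is now \eqref{hj}.
\end{proof}

\noindent{\bf Remark.} For $G=SL(2)$ and $s=(a,\alpha_1)$, the recursion gives
$\Finst=-2Q/s^2-5Q^2/s^6+\cdots$. The space $\cU_G^1$ is the product of $\BA^2$
and a quadric cone, so
$\eps_1\eps_2J_G^1=2/((\eps_1+\eps_2)^2-s^2)$, in agreement with the first term.

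\section{Boundary divisors and the Toda equation}\label{boundary}

\subsection{Equivariant integration}\label{integration}
We write $H_*^L$ for equivariant Borel--Moore homology with complex
coefficients. Let $Y$ be an $L$-variety with finitely many fixed points. Over
$\CC(a,\eps_1,\eps_2)$, every class in $H_*^L(Y)$ is uniquely a combination of
the classes of the fixed points, and its integral is the sum of the
coefficients. The integral of the fundamental class $[Y]$ is $\int_Y1$. We use
the following standard properties; see \cite[\S2]{Br} and \cite{Bri}.

\begin{itemize}
\item[(I1)] Integration is $H_L^*(pt)$-linear and commutes with proper direct
images. In particular, proper birational morphisms preserve $\int_Y1$. This
integral is multiplicative in $Y$, and it equals $1/\chi$ for a line of weight
$\chi$. The contribution of a fixed point is unchanged on passing to an
equivariant \'etale neighbourhood.
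\item[(I2)] For a subtorus $L'\subset L$ there are characters
$\chi_1,\dots,\chi_n$ of $L$, each non-trivial on $L'$, such that
$\chi_1\cdots\chi_n[Y]$ comes from $H_*^L(Y^{L'})$. If $Y^{L'}$ is proper, it
follows that $\chi_1\cdots\chi_n\int_Y1$ is a polynomial.
\end{itemize}

\subsection{Recollections on Uhlenbeck spaces}\label{facts}
The following facts are from \cite{BFG}: see \S\S1--3 and 9 there for (U1) and
(U2), \S\S4--7 for (U3), and \S\S9--10 for (U4) and (U5). Uhlenbeck spaces are
given their reduced structure, and strata are described up to bijective
morphisms. A superscript $(d)$ denotes a symmetric power of a curve.

\begin{itemize}
\item[(U1)] $\Bun_P^\alpha$ is a smooth irreducible fine moduli space, and
$\dim\Bun_B^\alpha=2|\alpha|$. Let $\cG_P$ be Kashiwara's scheme of $G$-bundles
on $X$ with a $P$-reduction at $0$ and a trivialization on the formal
neighbourhood of $\infty$. Then $\Bun_P^\alpha$ is the space of maps
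$C\to\cG_P$ of degree $\alpha$ which send $\infty$ to the trivial object. The
scheme $\cG_P$ is closed in a finite product of infinite-dimensional projective
spaces. In each factor such a map is given by polynomials in $z$ without common
zero, its \emph{Pl\"ucker polynomials}. A distinguished one is monic of fixed
degree, and the others have smaller degree. Allowing common zeros gives the
affine scheme $\QM_P^\alpha$ of based quasi-maps, whose coordinates are the
non-leading coefficients.

\item[(U2)] The non-trivial bundles form a Cartier divisor in the stack of
$G$-bundles on $C$. For a bundle on $C\times X$ which is trivial on a general
line $C\times t$, its pull-back to $X$ is the \emph{jumping divisor}. Its degree
is the instanton number. This gives a morphism
$\varpi:\Bun_P^\alpha\to(X\setminus\infty)^{(d)}$.

\item[(U3)] $\cU_G^d$ is an affine $G\times GL(2)$-variety, contracted to its
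fixed point by the dilations of $\BA^2$. It is the union of the strata
$\Bun_G^{d-b}\times\Sym^b\BA^2$. The map to $\QM_G^d$ and the map $\varpi$
extend to $\cU_G^d$. On a stratum, the first adds the projection of the
$0$-cycle to $C$ as common zeros, and the second adds its projection to $X$ to
the jumping divisor. By \cite[Definition 9.2]{BFG}, $\cU_P^\alpha$ is the
closure of $\Bun_P^\alpha$ in $\QM_P^\alpha\times_{\QM_G^d}\cU_G^d$.

\item[(U4)] Put $\BA^\alpha=\prod_i(C\setminus\infty)^{(n_i)}$. The space
$\cU_B^\alpha$ is the union of the strata
$$
\Bun_B^\beta\times\BA^\gamma\times\Sym^b(\BA^2\setminus\{t=0\}),
\qquad\alpha=\beta+\gamma+b\delta .
$$
The inclusion of a stratum with $b=0$ extends to a finite equivariant morphism
$\cU_B^\beta\times\BA^\gamma\to\cU_B^\alpha$.

\item[(U5)] The zeros of the monic Pl\"ucker polynomials define a morphism
$\pi:\cU_B^\alpha\to\BA^\alpha$. Over the locus of disjoint pairs in
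$\BA^\beta\times\BA^\gamma$, the spaces $\cU_B^{\beta+\gamma}$ and
$\cU_B^\beta\times\cU_B^\gamma$ become isomorphic, compatibly with the strata
and with the action of $T\times\CC_2^*$. The space $\cU_B^{\alpha_i}$ is a plane
with coordinates $z_0,y$. Its open stratum $y\ne0$ consists of the maps
$z\mapsto y/(z-z_0)$ to the $i$-th Schubert line of $\cG_B$. The torus
$T\times\CC_2^*$ acts on the $y$-axis by the affine simple root $a_i$, where
$a_0=\eps_2-(a,\theta)$ and $a_i=(a,\alpha_i)/c_i$ for $i>0$.
\end{itemize}

\begin{Lem}\label{vanishing}
The image of $w(\alpha)$ in $H_L^2(\Bun_B^\alpha)$ is zero.
\end{Lem}

\begin{proof}
Consider the equivariant class $\kappa$ of the universal bundle on
$C\times X\times\Bun_B^\alpha$. In $H_L^2(X)$ we have $[0]-[\infty]=\eps_2$.
Multiplying by $\kappa$ and integrating over $C\times X$, we obtain
$$
\int_{C\times0}\kappa-\int_{C\times\infty}\kappa=-d\eps_2
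\qquad\text{in }H_L^2(\Bun_B^\alpha).
$$
Along $C\times\infty$ the bundle is framed. There $\kappa=\frac12(a,a)$, so the
second integral vanishes.

Along $C\times0$ the bundle is reduced to $B$. There
$\kappa=\frac12(\eta,\eta)$, where
$\eta\in H_L^2(C\times\Bun_B^\alpha)\otimes\ft$ is the first Chern class of the
induced $T$-bundle. Let $h\in H_L^2(C)$ be the class of the point $0$. Then
$1,h$ is a basis of $H_L^*(C\times\Bun_B^\alpha)$ over $H_L^*(\Bun_B^\alpha)$,
with $h|_\infty=0$ and $h^2=\eps_1h$. The class $\eta$ has degree $\ba$ on $C$
and restricts to $a$ at $\infty$, so $\eta=a+\ba h$. The first integral is
therefore $(a,\ba)+\frac12(\ba,\ba)\eps_1$.
\end{proof}

\subsection{Proof of Theorem \ref{exact}(1)}
Let $\alpha=\sum n_i\alpha_i\ne0$. The stratum in (U4) has codimension
$|\gamma|+2b(|\delta|-1)$, and $|\delta|\ge2$. So the divisors in the boundary
$\cU_B^\alpha\setminus\Bun_B^\alpha$ are the closures $\partial_i$ of the strata
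$\Bun_B^{\alpha-\alpha_i}\times\BA^1$, one for each $i$ with $n_i>0$.

By Lemma \ref{vanishing}, the class $w(\alpha)[\cU_B^\alpha]$ restricts to zero
on $\Bun_B^\alpha$. It therefore comes from the homology of the boundary in the
top degree, which is spanned by the $[\partial_i]$. Thus
\begin{equation}\label{relation}
w(\alpha)\,[\cU_B^\alpha]=\sum_{i:\,n_i>0}m_i\,[\partial_i],\qquad m_i\in\CC .
\end{equation}

To find the $m_i$, pass to the subtorus $T\times\CC_2^*$ and restrict to
$\pi^{-1}(\Omega)$, where $\Omega\subset\BA^\alpha$ is a small ball of
configurations of $|\alpha|$ distinct points. By (U5),
$$
\pi^{-1}(\Omega)\simeq\Omega\times\CC^{n_0}\times\dots\times\CC^{n_r}.
$$
The torus acts on $\CC^{n_i}$ with weight $a_i$, and $\partial_i$ is the union
of the $n_i$ coordinate hyperplanes of this factor. The left side of
\eqref{relation} becomes $w(\alpha)|_{\eps_1=0}=\sum c_in_ia_i$, and the right
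side becomes $\sum m_in_ia_i$. Since $a_0,\dots,a_r$ are linearly independent,
$m_i=c_i$.

Finally, (U4) gives a finite birational morphism
$\cU_B^{\alpha-\alpha_i}\times\BA^1\to\partial_i$, so
$\int_{\partial_i}1=J_B^{\alpha-\alpha_i}/\eps_1$ by (I1). The integral of
\eqref{relation} is then the recursion \eqref{recursion}. As $J_B^0=1$, we
conclude that $\cZ_B=\Psi$. \qed

\section{Proof of Nekrasov's conjecture}\label{proof}

Only Theorem \ref{exact}(2) remains to be proved. We first derive the other
results from it.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\cZ_G^-=\cZ_G(a,\eps_1,-\eps_2)$. The series $\cZ_P\cZ_G^-$ starts with $1$
and is regular along $\eps_2=0$, so its logarithm is regular there too. Hence
$$
\lim_{\eps_2\to0}\eps_1\eps_2\,(\ln\cZ_P+\ln\cZ_G^-)=0 .
$$
Take $P=B$. Since $\cZ_B=\Psi$, Proposition \ref{wkb} shows that
$\eps_1\eps_2\ln\cZ_G^-$ tends to $-\Phi|_{\eps_2=0}$. For arbitrary $P$ it
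follows that $\eps_1\eps_2\ln\cZ_P$ tends to $\Phi|_{\eps_2=0}$. Letting
$\eps_1\to0$ gives $\Finst$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nekrasov}]
A framed bundle fixed by $T$ reduces to the centralizer of $T$, which is $T$,
and a framed $T$-bundle is trivial. So $(\cU_G^d)^T=\Sym^d\BA^2$ by (U3). The
module $H_*^L(\Sym^d\BA^2)$ is generated by the fundamental class, whose
integral is $1/(d!\,\eps_1^d\eps_2^d)$. Characters that are non-trivial on $T$
are units of $R$. By (I2), the coefficients of $\cZ_G$, and hence those of
$\ln\cZ_G$, lie in $R[(\eps_1\eps_2)^{-1}]$.

By Theorem \ref{main}, $\ln\cZ_G$ has at most a simple pole along $\eps_2=0$.
The $GL(2)$-symmetry gives the same along $\eps_1=0$. Thus
$\eps_1\eps_2\ln\cZ_G$ has coefficients in $R$, and its value at the origin is
the iterated limit.
\end{proof}

\noindent{\bf Remark.} In \cite[\S4]{BE} independence of $P$ is approached
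through the ratios $J_P^\alpha/J_G^d$. Regularity of such ratios does not by
itself control the quotient of two series, as $e^{2Q/\eps_2}$ and
$e^{Q/\eps_2}$ show. This is why we work with the product in
Theorem \ref{exact}(2).

\medskip

We shall compare integrals by means of a general lemma. An \emph{arc} of a
variety is a point with values in the fraction field $K$ of a discrete valuation
ring $O\supset\CC$. It \emph{has a limit} in $Y$ if its image in $Y$ extends to
an $O$-point.

\begin{Lem}\label{general}
Let $\cM\to Y_1$ and $\cM\to Y_2$ be injective dominant equivariant morphisms of
irreducible $L$-varieties, with $Y_1^L$ and $Y_2^L$ finite. Suppose that an arc
of $\cM$ has a limit in $Y_1$ if and only if it has one in $Y_2$. Then
$\int_{Y_1}1=\int_{Y_2}1$.
\end{Lem}

\begin{proof}
The closure of the image of $\cM$ in $Y_1\times Y_2$ is birational over each
factor. It is also proper over each factor, because the valuative criterion need
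only be checked on discrete valuation rings of its function field
\cite[7.3.10]{EGA}, and these are arcs of $\cM$. Now use (I1).
\end{proof}

\subsection{Letting the jumping divisor move over $X$}\label{bd}
Let $\Fl_P^d$ classify a divisor $D\in X^{(d)}$, a $G$-bundle on $X$, a
trivialization of it off $D$, and a $P$-reduction at $0$. It is a $G/P$-bundle
over the Beilinson--Drinfeld Grassmannian. It is therefore an increasing union
of projective schemes, each equivariantly embedded in the projectivization of a
$T\times\CC_2^*$-module (see \cite[\S3.1]{Zhu}). We let $\CC_1^*$ act
trivially. The trivial bundle defines a section $\sigma:X^{(d)}\to\Fl_P^d$.

Let $m\in\Bun_P^\alpha$ and $D=\varpi(m)$. Over $C\times(X\setminus D)$ the
bundle is pulled back from $X\setminus D$, so the framing along
$\infty\times X$ trivializes it there. This gives a map
$$
f_m:C\to\Fl_P^d,\qquad f_m(\infty)=\sigma(D),
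$$
into the fibre over $D$. The construction works in families, and $f_m$
determines $m$. Fix an invariant projective piece $\Sigma\subset\PP(V)$ of
$\Fl_P^d$ containing the images of $\sigma$ and of all $f_m$.

Let $\tau$ be a uniformizer of $O$, and let $A=O[z^{-1}]_{(\tau,z^{-1})}$ be the
local ring of $C_O$ at the point $\infty$ of the closed fibre. We say that a
morphism from $C_K$ is \emph{regular at infinity} if its restriction to
$\Spec A[\tau^{-1}]$ extends to $\Spec A$.

\begin{Lem}\label{arcs}
\begin{enumerate}
\item Let $f$ be a map of degree $N$ from $C_K$ to a projective space, possibly
of infinite dimension, given by polynomials $f_j\in K[z]$ without common zero.
Then $f$ is regular at infinity if and only if, after a common rescaling, all
$f_j$ lie in $O[z]$ and one of them has a unit as its coefficient of $z^N$.
\item An arc $m$ of $\Bun_P^\alpha$ has a limit in $\cU_P^\alpha$ if and only if
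$\varpi(m)$ has a limit in $(X\setminus\infty)^{(d)}$ and $f_m$ is regular at
infinity.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Put $g_j=z^{-N}f_j$. If the condition holds, then all $g_j$ lie in $A$ and
one is a unit, so $f$ extends. Conversely, if $f$ extends, then for some index,
say $0$, all ratios $g_j/g_0$ lie in $A$. Rescale so that $g_0$ lies in
$O[z^{-1}]$ and is not divisible by $\tau$. The $g_j$ generate the unit ideal of
$A[\tau^{-1}]$, so $g_0$ is a unit of this ring. Since $\tau$ is prime in $A$
and does not divide $g_0$, it is a unit of $A$. Hence every $g_j$ lies in
$A\cap K[z^{-1}]=O[z^{-1}]$.

(2) The coordinates on $\QM_G^d$ and the non-leading coefficients of the monic
equation of $\varpi$ are homogeneous functions on the cone $\cU_G^d$. At a
common zero of these functions, (U3) shows that the bundle is trivial and that
the $0$-cycle projects to $d\cdot0$ on both axes. So the vertex is the only
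common zero. By the graded Nakayama lemma, $\CC[\cU_G^d]$ is finite over the
subalgebra they generate.

The definition of $\cU_P^\alpha$ now shows that $m$ has a limit there exactly
when it has limits in $(X\setminus\infty)^{(d)}$ and in $\QM_P^\alpha$. By (1)
and (U1), the latter means that the corresponding map $C_K\to\cG_P$ is regular
at infinity.

It remains to compare this map with $f_m$. Let $\Sigma^\circ$ be the part of
$\Sigma$ over $(X\setminus\infty)^{(d)}$. Restricting trivializations to the
formal neighbourhood of $\infty$ defines a morphism
$\Sigma^\circ\to(X\setminus\infty)^{(d)}\times\cG_P$. It is proper, and it is a
monomorphism because a trivialization off $D$ is determined by this restriction.
It is therefore a closed embedding. So, when $\varpi(m)$ has a limit in
$(X\setminus\infty)^{(d)}$, the map to $\cG_P$ is regular at infinity if and
only if $f_m$ is.
\end{proof}

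\subsection{End of the proof}
Fix $\alpha=\ba+d\delta\in\Lambda_P^+$, and let $N$ be the degree of the maps
$f_m:C\to\PP(V)$. The assignment $m\mapsto(\varpi(m),f_m)$ is an injective
equivariant morphism
$$
\Bun_P^\alpha\to X^{(d)}\times\PP(V[z]_{\le N}).
$$
Let $Y$ be the closure of its image in the open subset where the coefficient of
$z^N$ is non-zero. By Lemma \ref{arcs}(1), an arc $m$ has a limit in $Y$ if and
only if $f_m$ is regular at infinity. We shall show that
\begin{equation}\label{product}
\int_Y1=\sum_{k=0}^dJ_P^{\alpha-k\delta}(a,\eps_1,\eps_2)\,
J_G^k(a,\eps_1,-\eps_2),
\end{equation}
and that the left side has no pole along $\eps_2=0$. This will prove
Theorem \ref{exact}(2).

At a point of $Y$ over $D$, the coefficient of $z^N$ spans the line
$\sigma(D)$, by continuity. So $Y^{\CC_1^*}$ consists of the points of $Y$ of
the form $(D,\sigma(D)z^N)$, and is identified with a closed subset of
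$X^{(d)}$. It is projective, and (I2) shows that $\int_Y1$ has no pole along
$\eps_2=0$. We also see that $Y$ has at most one $L$-fixed point over each
divisor $(d-k)\cdot0+k\cdot\infty$, and no others.

Fix $k$, and let
$$
W\subset(X\setminus\infty)^{(d-k)}\times(X\setminus0)^{(k)}
$$
be the set of disjoint pairs $(D_1,D_2)$. The addition map $W\to X^{(d)}$ is
\'etale, and the only $L$-fixed point of $W$ is $((d-k)\cdot0,\,k\cdot\infty)$.
By (I1), the $k$-th contribution to $\int_Y1$ is the integral over
$$
Y_1=Y\times_{X^{(d)}}W .
$$

A bundle $E$ on $X$ trivialized off $D_1+D_2$ is the same as a pair of bundles
$E_1,E_2$ trivialized off $D_1$ and off $D_2$. Namely, $E_1$ is glued from $E$
on $X\setminus D_2$ and the trivial bundle on $X\setminus D_1$, and $E_2$ is
defined symmetrically. A reduction of $E$ at $0$ is a reduction of $E_1$, since
$0\notin D_2$. Thus
\begin{equation}\label{factor}
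\Fl_P^d\times_{X^{(d)}}W\simeq(\Fl_P^{d-k}\times\Fl_G^k)|_W .
\end{equation}

Apply the same gluing on $C\times X$ to a point $m$ of
$\cM=\Bun_P^\alpha\times_{X^{(d)}}W$. We get two bundles $m_1,m_2$, and
$f_m=(f_{m_1},f_{m_2})$ under \eqref{factor}. Jumping divisors are computed
locally on $X$, so those of $m_1,m_2$ are $D_1,D_2$. By (U2), $m_1$ lies in
$\Bun_P^{\alpha-k\delta}$ and $m_2$ lies in ${}'\!\Bun_G^k$, where the prime
means that $t$ is replaced by $1/t$. Reversing the gluing identifies $\cM$ with
the open subset of $\Bun_P^{\alpha-k\delta}\times{}'\!\Bun_G^k$ on which $D_2$
is disjoint from $D_1$ and from $\infty$. This subset is dense, since
translations of $1/t$ move $D_2$ off any given finite set.

The image of $\cM$ is dense in $Y_1$, because the \'etale map $Y_1\to Y$ is
open. It is also dense in
$$
Y_2=(\cU_P^{\alpha-k\delta}\times{}'\cU_G^k)|_W .
$$
This is an open neighbourhood of the fixed point of the product, so
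$\int_{Y_2}1$ is the $k$-th term of \eqref{product}. If $\cM$ is empty, then so
are $Y_1$ and $Y_2$, and both integrals vanish. Otherwise all three varieties
are irreducible.

An arc $m$ of $\cM$ has a limit in $Y_1$ exactly when $(D_1,D_2)$ has a limit in
$W$ and $f_m$ is regular at infinity. By Lemma \ref{arcs}(2), it has a limit in
$Y_2$ exactly when $(D_1,D_2)$ has a limit in $W$ and both $f_{m_1}$ and
$f_{m_2}$ are regular at infinity. These conditions agree by \eqref{factor}.
Lemma \ref{general} gives $\int_{Y_1}1=\int_{Y_2}1$, and summing over $k$ proves
\eqref{product}. \qed

\end{document}
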